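\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\cW{\mathcal{W}}
\def\sS{\mathsf{S}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\tD{\widetilde{D}}
\def\Fix{\mathrm{Fix}}
\def\re{\operatorname{Re}}

\begin{document}
\title[Random two-stack sortable permutations]{Displacements and fixed points in random two-stack sortable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the typical shape of a uniformly random two-stack sortable permutation of size $n$. Its diagram concentrates on the diagonal, and a typical point lies below the diagonal at a distance of order $n^{3/4}$, with an explicit limit law. The expected number of inversions is of order $n^{7/4}$. We then show that the expected number of fixed points is asymptotic to an explicit constant times $n^{1/16}$. For permutations sorted by one pass through a stack, these three exponents are known to be $1/2$, $3/2$ and $1/4$. The proofs rest on an exact formula for the generating function of two-stack sortable permutations with a marked entry.
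\end{abstract}

\maketitle

\section{Introduction}
The permutations sorted by one pass through a stack are those that avoid the pattern $231$, and they are counted by the Catalan numbers~\cite{Kn}. West~\cite{We} considered the permutations sorted by two passes, and conjectured that their number in size $n$ is
\begin{equation}\label{eq:West}
\frac{2\,(3n)!}{(n+1)!\,(2n+1)!}.
\end{equation}
This was proved by Zeilberger~\cite{Ze}. The same numbers count rooted non-separable planar maps, and bijections~\cite{DGG,Fa,GW} and refined counting results~\cite{BM} have followed.

For one pass, the shape of a large random sortable permutation is well understood, following Miner and Pak~\cite{MP}, Madras and Pehlivan~\cite{MaP}, Hoffman, Rizzolo and Slivken~\cite{HRS1,HRS2}, and Janson~\cite{Ja}. A typical point lies at distance of order $n^{1/2}$ from the diagonal, the number of inversions is of order $n^{3/2}$, and the number of fixed points is of order $n^{1/4}$. These results reflect an encoding by Dyck paths. For two passes there is no such encoding, and to our knowledge the corresponding questions have remained open:
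\begin{description}
\item[(i)] Where does a typical point of the permutation lie?
\item[(ii)] How many fixed points are there on average?
\end{description}

We answer both. Let $\pi_n$ be a uniform two-stack sortable permutation of size $n$, let $i_n$ be an independent uniform element of $\{1,\dots,n\}$, and set
\[
C:=\frac{11}{4\cdot 3^{7/4}}\approx 0.402 .
\]
Let $Z:=T^{-1/2}$, where $T$ is the positive stable variable with $\E(e^{-xT})=\exp(-x^{2/3})$, so that $\E(Z^k)=\Gamma(1+3k/4)/\Gamma(1+k/2)$. The answer to (i) is the convergence in law
\[
n^{-3/4}\big(i_n-\pi_n(i_n)\big)\longrightarrow CZ
\]
(Theorem~\ref{thm:law}). The answer to (ii) is that the expected number of fixed points is asymptotic to $Kn^{1/16}$, with an explicit constant $K\approx 2.17$ (Theorem~\ref{thm:fix}).

We start from the classical decomposition at the largest entry, recalled in Section~\ref{sec:prelim}. In Section~\ref{sec:marked} we follow a marked entry through this decomposition, recording the larger entries on its left and the smaller entries on its right. This gives a linear equation with two catalytic variables, which a single substitution solves. Section~\ref{sec:law} derives (i) by the method of moments. A similar scheme was used by Chapuy~\cite{Ch} for the height of random Tamari intervals, see the remark after Corollary~\ref{cor:inv}. Question (ii), treated in Section~\ref{sec:fix}, is more delicate. Fixed points are very atypical entries, so the leading singular terms of our series do not contribute, and the answer comes from a correction term.

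\section{Preliminaries}\label{sec:prelim}

\subsection{Two-stack sortable permutations}
We identify a word of distinct numbers with the permutation that has the same relative order. The \emph{stack-sorting map} $\sS$ fixes the empty word and satisfies $\sS(LnR)=\sS(L)\sS(R)n$, where $n$ is the largest entry. A permutation $\pi$ is \emph{two-stack sortable} if $\sS(\sS(\pi))$ is increasing, or equivalently if $\sS(\pi)$ avoids $231$. Let $\cW$ be the set of these permutations, the empty one included.

A \emph{cut} of a word is a factorisation into a prefix and a suffix, possibly empty, such that every entry of the prefix is smaller than every entry of the suffix. The factors between consecutive cuts are the \emph{blocks}. By the cuts and blocks \emph{of $\pi\in\cW$} we always mean those of $\sS(\pi)$. The number of blocks is denoted $k(\pi)$, and the cuts are numbered from $0$ to $k(\pi)$. The next statement is a form of Zeilberger's decomposition~\cite{Ze}, see also~\cite{BM,Fa}.

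\begin{fact}\label{fact:dec}
Each nonempty $\pi=LnR$ in $\cW$ is obtained exactly once in one of the following ways, and both ways always produce an element of $\cW$.
\begin{itemize}
\item Take $L$ empty and $R\in\cW$. The blocks of $\pi$ are those of $R$, followed by $n$.
\item Take $L\in\cW$ nonempty, $R\in\cW$, and $j\in\{0,\dots,k(R)\}$. The largest entry $m$ of $L$ is given a value at cut $j$ of $R$, and the other entries of $L$ are smaller than all entries of $R$. The blocks of $\pi$ are, in order: the first $k(L)-1$ blocks of $L$, one block made of $m$ and the first $j$ blocks of $R$, the other blocks of $R$, and $n$.
\end{itemize}
\end{fact}
\begin{proof}
We need $\sS(L)\sS(R)$ to avoid $231$, so $L,R\in\cW$. If $L$ is nonempty, then $\sS(L)$ ends with $m$. No other entry of $L$ can exceed an entry of $R$, since these two entries would form a $231$ with $m$. Given this, a pattern $231$ must consist of $m$ and two entries of $\sS(R)$. There is none exactly when the entries of $\sS(R)$ smaller than $m$ form a prefix. The description of the blocks follows.
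\end{proof}

For an entry $e=\pi(i)$, let $g(e)$ be the number of greater entries on its left in $\pi$, and $d(e)$ the number of smaller entries on its right. Then
\begin{equation}\label{eq:disp}
i-\pi(i)=g(e)-d(e).
\end{equation}

\subsection{The counting series}
Define
\[
f(x)=\sum_{\pi\in\cW,\ \pi\neq\emptyset}t^{|\pi|}x^{k(\pi)},\qquad
D(x)=\sum_{\pi\in\cW}t^{|\pi|}\sum_{j=0}^{k(\pi)}x^{j}=\frac{x(1+f(x))-1-f(1)}{x-1}.
\]
Fact~\ref{fact:dec} gives $f=tx(1+f+fD)$, that is,
\begin{equation}\label{eq:f}
1-txD(x)=tx\Big(1+\frac1{f(x)}\Big).
\end{equation}
Let $u=u(t)$ be the power series defined by $t=u(1-u)^2$. Its radius of convergence is $\rho=4/27$, with $u(\rho)=1/3$, and $\rho$ is its only singularity on $|t|=\rho$. By Lagrange inversion, \eqref{eq:West} is equivalent to $f(1)=u(1-2u)/(1-u)^2$.

Write $F(p;t)$ for $f(1/(1-p))$, a series in $p$ and $t$ with nonnegative coefficients. Equation~\eqref{eq:f} becomes
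\[
F^2-BF+p=0,\qquad B=\frac{p(1-p)}t+(1-p)f(1)-2p=2u+\frac{p-u^2}{u}-\frac{(p-u^2)^2}{t}.
\]
The discriminant factors, and the root with $F(0;t)=f(1)$ is
\begin{equation}\label{eq:F}
F(p;t)=\frac B2+\frac{u^2-p}{2t}\sqrt{(1-p)\big((1-2u)^2-p\big)}.
\end{equation}
In particular $F(u^2;t)=u$. By monotone convergence, $F$ and $\partial_pF$ converge absolutely for $|p|\le 1/9$ and $|t|\le\rho$, with values $1/3$ and $3/2$ at $(1/9;\rho)$. We shall also use the following property.
\begin{description}
\item[(S)] As functions of $u$, the quantities $t$, $f(1)$, and $F(p;t)$ for fixed $p\notin\{1/9,1\}$, have derivative zero at $u=1/3$.
\end{description}
This is a direct computation for $t$ and $f(1)$. It follows for $B$, and hence for any simple root of the quadratic equation.

Near $t=\rho$ we use the local parameters
\[
\eps=1-\frac t\rho,\qquad a=(1-2u)^2-\frac19=\frac{2b}{3}\sqrt\eps+O(\eps),\qquad\text{where } b=\frac{4}{3\sqrt3}.
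\]
Note that $u^2=1/9-a/2+O(a^2)$. Set
\[
\psi(v,a)=(v-a/2)\sqrt{v+a},\qquad \gamma=9\sqrt2/4 .
\]
By~\eqref{eq:F}, $F(1/9-v;t)$ has the form $R_1+R_2\sqrt{v+a}$, with $R_1,R_2$ analytic at $(v,a)=(0,0)$, and
\begin{equation}\label{eq:local}
F(\tfrac19-v;t)=\tfrac13-\tfrac32v+\gamma\,\psi(v,a)+O(|v|^2+|a|^2).
\end{equation}
In the domain of convergence, the square root is the principal one.

\subsection{Extracting coefficients}
We only need singular expansions along the real axis, thanks to the following statement.

\begin{fact}\label{fact:transfer}
Let $A(t)$ be a power series that is algebraic, or D-finite with integer coefficients. Assume that $A$ is analytic at every point of $|t|\le\rho$ other than $\rho$. Assume also that, as $t\uparrow\rho$,
\[
A(t)=(\text{a polynomial in }\eps)+c\,\eps^{\beta}+o(\eps^\beta),
\]
with $c\ne0$ and $\beta\notin\{0,1,2,\dots\}$. Then $[t^n]A\sim c\,\rho^{-n}n^{-\beta-1}/\Gamma(-\beta)$.
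\end{fact}

Indeed, near $\rho$ such a series is a finite sum of terms $\eps^{\alpha}(\log\eps)^j$, with $\alpha$ rational, multiplied by analytic functions. This is Puiseux's theorem in the algebraic case, and the Andr\'e--Chudnovsky--Katz theorem on $G$-functions in the D-finite case (see~\cite{An,BRS}). The real expansion identifies the first non-analytic term, and singularity analysis~\cite[Ch.~VI]{FS} applies.

\section{Counting permutations with a marked entry}\label{sec:marked}
In this section we compute and study the series
\[
H(t,s,\tau)=\sum_{\pi\in\cW}\ \sum_{e\text{ entry of }\pi}t^{|\pi|-d(e)}\,s^{g(e)}\,\tau^{d(e)} .
\]
Thus the entries counted by $d(e)$ have weight $\tau$ instead of $t$. We write $\hat f$ and $\hat D$ for $f$ and $D$ with $t$ replaced by $\tau$.

\subsection{Marking a cut}
Consider the pairs made of some $\pi\in\cW$ and one of its cuts. Give weight $\tau$ to each entry before the cut and weight $t$ to each entry after it. Give weight $x$ to each block before the cut and weight $y$ to each block after it. Let $J(x,y)$ be the resulting series, and let $\tD(y)=J(1,y)$.

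\begin{lemma}\label{lem:cut}
Let $Q$ and $\xi$ be the power series defined by $\xi=1/(1-Q)$ and $Q=\hat f(\xi)f(y)$. Then
\[
\tD(y)=\xi\,(1+\hat f(\xi))\,(1+f(y)).
\]
\end{lemma}
\begin{proof}
By Fact~\ref{fact:dec},
\[
J=1+\hat f(x)+tyD(y)\big(J-1-\hat f(x)\big)+tyJ+ty\hat f(x)\frac{xJ-J(1,y)}{x-1}.
\]
The term $1+\hat f(x)$ accounts for final cuts. The next term accounts for the cuts inherited from a non-final cut of $L$. The last two terms account for the cuts inherited from a cut $c$ of $R$, with $L$ empty and $L$ nonempty respectively. In the latter case $j\le c$, and $k(L)+c-j$ blocks precede the cut.

Substitute $x=\xi$. Since $\hat f(\xi)\xi/(\xi-1)=1/f(y)$, the terms in $J(\xi,y)$ cancel by~\eqref{eq:f}. What remains is
\[
(1+\hat f(\xi))(1-tyD(y))=\frac{ty\,J(1,y)}{\xi f(y)},
\]
and~\eqref{eq:f} gives the result.
\end{proof}

\subsection{Marking an entry}
Let $P=P(t,s)=t^2+(3+s)t^3+\cdots$ be the power series, with nonnegative coefficients, defined by
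\begin{equation}\label{eq:P}
P=\frac{ty\,f(x)}{1-tsy-tyD(y)},\qquad x=\frac1{1-sP},\qquad y=\frac1{1-s^2P}.
\end{equation}
By~\eqref{eq:f}, it satisfies
\begin{equation}\label{eq:P2}
P\,\big(1+(1-s)F(s^2P;t)\big)=F(sP;t)\,F(s^2P;t).
\end{equation}

\begin{prop}\label{prop:H}
With $x$ and $y$ as in~\eqref{eq:P}, and $I=t\big(1+\hat f(x)+f(x)\hat D(x)\big)$, we have
\begin{equation}\label{eq:H}
H(t,s,\tau)=xy\,I\cdot\frac{1-tyD(y)+ty\tD(y)}{1-tsy-tyD(y)} .
\end{equation}
In particular $H$ is algebraic, and $H(t,s,t)=P(t,s)/t$.
\end{prop}
\begin{proof}
For the moment let $x$ and $y$ be free variables. Let $\ell$ and $r$ be the numbers of blocks before and after the block that contains the marked entry $e$. Let $G(x,y)$ be the refinement of $H$ by the weight $x^\ell y^r$. The case $e=n$ contributes $I$, since then $g=0$, $d=|R|$ and $r=0$. Otherwise $e$ is a marked entry of $L$ or of $R$, with parameters $(\ell,r,g)$ there. Fact~\ref{fact:dec} gives its parameters in $\pi$:
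\[
\begin{array}{lll}
e\in L: && (\ell,\ r+k(R)-j+1,\ g),\\
e\in R,\ L\text{ empty}: && (\ell,\ r+1,\ g+1),\\
e\in R,\ L\text{ nonempty},\ j\le\ell: && (k(L)+\ell-j,\ r+1,\ g+1),\\
e\in R,\ L\text{ nonempty},\ j>\ell: && (k(L)-1,\ \ell+r+2-j,\ g+2).
\end{array}
\]
The parameter $d$ is unchanged unless $e=m$, in which case it increases by the number of entries before cut $j$ of $R$. Therefore
\begin{multline*}
G=I+tyD(y)(G-I)+ty\tD(y)I+tsy\,G\\
+tsy\,f(x)\frac{xG-G(1,y)}{x-1}+ts^2y\,\frac{f(x)}x\cdot\frac{yG(1,y)-G(1,1)}{y-1}.
\end{multline*}
Now substitute the values~\eqref{eq:P}, for which $sx/(x-1)=s^2y/(y-1)=1/P$. The two terms in $G(1,y)$ cancel each other. The terms in $G(x,y)$ cancel too, because $tyD(y)+tsy+tyf(x)/P=1$. We are left with
\[
\frac{tf(x)}{xP}\,G(1,1)=I\,\big(1-tyD(y)+ty\tD(y)\big),
\]
which is~\eqref{eq:H}. For $\tau=t$ we have $\tD=D$ and $I=f(x)/x$, so $H=P/t$.
\end{proof}

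Since $H(t,1,t)=t\,\partial_tf(1)=u/(1-u)^2$, we have $P(t,1)=u^2$. Hence the series $P$, $Q$ and $H$ converge absolutely on the polydisc $|t|,|\tau|\le\rho$, $|s|\le1$, where $|P|\le1/9$ and $|Q|\le 1/9$. At the \emph{critical point} $(t,s,\tau)=(\rho,1,\rho)$ the values are
\[
P=Q=\tfrac19,\quad x=y=\xi=\tfrac98,\quad f(x)=\tfrac13,\quad f(1)=\tfrac14,\quad D(y)=\tD(y)=2,\quad H=\tfrac34 .
\]
(For $Q$, note that $q\mapsto F(q;\rho)/3$ is a contraction of $[0,1/9]$ that fixes $1/9$.) In particular the denominator in~\eqref{eq:H} has modulus at least $1/2$ on the polydisc.

\subsection{Regular points}

\begin{lemma}\label{lem:regular}
Let $|t_0|=\rho$ and $|s_0|\le1$, with $(t_0,s_0)\ne(\rho,1)$. Then $P$, $Q$ and $H$ extend to functions that are analytic in $(u,s)$ near $(u(t_0),s_0)$, jointly continuous for $|\tau|\le\rho$, and analytic in $\tau$ for $|\tau|<\rho$.
\end{lemma}
\begin{proof}
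The terms $t^2$, $3t^3$ and $st^3$ of $P$ show that $|P(t_0,s_0)|<1/9$. Write~\eqref{eq:P} as $P=\mathcal T(t,s,P)$, where $\mathcal T$ has nonnegative coefficients. The function $\mathcal T(\rho,1,\cdot)$ is strictly convex and positive at $0$, and $1/9$ is its smallest fixed point. So its derivative is less than $1$ on $[0,1/9)$, and $|\partial_P\mathcal T|<1$ at the point considered. By~\eqref{eq:F}, and since $|1-2u|\ge1/3$, the function $\mathcal T$ is analytic in $(u,s,P)$ at that point. The implicit function theorem thus extends $P$.

Likewise $|f(y)|<1/3$, so $|Q|<1/9$, and the equation $Q=F(Q;\tau)f(y)$ is a contraction with ratio at most $1/2$. This extends $Q$, and~\eqref{eq:H} extends $H$.
\end{proof}

\subsection{The critical point}
From now on we write
\[
P=\tfrac19-v,\qquad s=1-\lambda,\qquad \kappa=\frac{11}{81\sqrt2},\qquad\mu=\frac{\kappa}{b^{3/2}}=\frac{C}{2^{3/2}} .
\]
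Let $v_1=1/9-sP=v+\lambda P$ and $v_2=1/9-s^2P=v+\lambda(1+s)P$, and let $M=|v|+|a|+|\lambda|^{2/3}$. By~\eqref{eq:local}, the two sides of~\eqref{eq:P2} are, up to $O(M^2)$,
\[
\frac19-v+\frac\lambda{27}\qquad\text{and}\qquad\frac19-v-\frac\lambda6+\frac\gamma3\big(\psi(v_1,a)+\psi(v_2,a)\big).
\]
So~\eqref{eq:P2} reads
\begin{equation}\label{eq:crit}
\tfrac12\big(\psi(v_1,a)+\psi(v_2,a)\big)=\kappa\lambda+O(M^2).
\end{equation}
Substitute $v=\omega^2V$, $a=\omega^2\alpha$ and $\kappa\lambda=\omega^3w$, take a factor $\omega$ out of each square root, and divide by $\omega^3$. The equation becomes
\begin{equation}\label{eq:scaled}
\psi(V,\alpha)-w+O(\omega)=0,
\end{equation}
where the left side is analytic in $(V,\alpha,w,\omega)$ near any point with $\omega=0$ and $V+\alpha>0$.

\begin{lemma}\label{lem:apriori}
Let $0\le t\le\rho$ and $|s|\le1$, and set $N=a+|\lambda|^{2/3}$. As $N\to0$, we have $v=O(N)$ and $\psi(v,a)=\kappa\lambda+O(N^{7/4})$. Moreover $\re v\ge1/9-u^2\geq 0$.
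\end{lemma}
\begin{proof}
The last claim follows from $|P|\le u^2$, and it holds for $v_1$ and $v_2$ as well. By continuity, $M\to0$. In the right half-plane $|\sqrt z-\sqrt{z'}|\le|z-z'|^{1/2}$, so~\eqref{eq:crit} gives $\psi(v,a)=\kappa\lambda+O(M^{7/4})$. If $|v|/N$ tended to infinity along a sequence, the left side would have modulus equivalent to $M^{3/2}$ and the right side would be $o(M^{3/2})$. Hence $M=O(N)$.
\end{proof}

Note that $\psi(1/3+\zeta,2/3)=\zeta\sqrt{1+\zeta}$. On $\re\zeta\ge0$ this function has a derivative with positive real part, so it is injective. It is proper, and it maps the nonzero points of the imaginary axis into the open left half-plane, so its image contains the closed right half-plane. For $\re w\ge0$, we let $\zeta(w)$ be the solution of
\[
\zeta\sqrt{1+\zeta}=w,\qquad\re\zeta\ge0 .
\]

\section{Displacement of a typical entry}\label{sec:law}
Let $g_n$ and $d_n$ be the values of $g$ and $d$ at the entry $\pi_n(i_n)$. Since $P(t,1)=u^2=1/9-(b/3)\sqrt\eps+O(\eps)$, we have
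\begin{equation}\label{eq:total}
[t^n]P(t,1)\sim\frac{b}{6\sqrt\pi}\,\rho^{-n}n^{-3/2}.
\end{equation}

\subsection{Greater entries on the left}

\begin{lemma}\label{lem:g}
For every integer $k\ge1$, we have $\E(g_n^k)\sim C^k\,\E(Z^k)\,n^{3k/4}$.
\end{lemma}
\begin{proof}
The series $P_k(t)=\partial_s^kP(t,1)$ is algebraic. By Lemma~\ref{lem:regular}, its only possible singularity on $|t|=\rho$ is $\rho$. For real $t<\rho$, use~\eqref{eq:scaled} with $\omega=(3a/2)^{1/2}$, so that $\alpha=2/3$ and $\omega^2\sim b\sqrt\eps$. The implicit function theorem gives a unique solution $V(w,\omega)$ near $1/3$. It is analytic at $(0,0)$, and $V(w,0)=1/3+\zeta(w)$. At $s=1$ we have $v/\omega^2=1/3+O(\omega^2)$, so this solution is the one given by $P$. By Lagrange inversion, $\zeta^{(k)}(0)=(-1)^{k-1}\Gamma(3k/2-1)/\Gamma(k/2)$. Therefore
\[
P_k(t)\sim-\omega^2\Big(\frac{-\kappa}{\omega^3}\Big)^k\zeta^{(k)}(0)\sim b\,\mu^k\,\frac{\Gamma(3k/2-1)}{\Gamma(k/2)}\,\eps^{1/2-3k/4}.
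\]
The $k$th factorial moment of $g_n$ is $[t^{n+1}]P_k/[t^{n+1}]P(t,1)$. By Fact~\ref{fact:transfer} and~\eqref{eq:total}, it is equivalent to
\[
\frac{6\sqrt\pi\,\mu^k\,\Gamma(3k/2-1)}{\Gamma(k/2)\,\Gamma(3k/4-1/2)}\,n^{3k/4}=C^k\,\frac{\Gamma(1+3k/4)}{\Gamma(1+k/2)}\,n^{3k/4},
\]
where we used the duplication formula. The ordinary moments have the same asymptotics.
\end{proof}

\subsection{Smaller entries on the right}

\begin{lemma}\label{lem:d}
The sequence $(d_n)$ is tight.
\end{lemma}
\begin{proof}
For $0<z\le1$ let $H_z(t)=H(t,1,zt)$, so that $\E(z^{d_n})=[t^n]H_z/[t^n]H_1$. At $s=1$ we have $P=u^2$ and $f(x)=f(y)=u$. Hence~\eqref{eq:H} expresses $H_z$ as a fixed rational function of
\[
u,\quad Q,\quad F(u^2;zt),\quad F(Q;zt),\quad F(0;zt),\qquad\text{where } Q=uF(Q;zt).
\]
Let $z<1$. Then $F$ is analytic near $[0,1/9]\times\{z\rho\}$ and $u\,\partial_pF\le1/2$, so $H_z$ is analytic in $u$ at $1/3$. Let $h(z)$ be its derivative there. Since $dt/du=0$, the chain rule expresses $h(z)$ continuously in terms of $Q$ and of the values of $F$ and $\partial_pF$.

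For $z=1$ we have $Q=u^2$. The derivative of $F(u^2;t)=u$ is $1$, which equals $2u\,\partial_pF$ at the critical point, and the derivative of $F(0;t)$ is $0$. So the same expression gives the derivative $h(1)=9/2$ of $H_1$. As $F$ and $\partial_pF$ are continuous up to $(1/9;\rho)$, we get $h(z)\to h(1)$ when $z\uparrow1$.

By Lemma~\ref{lem:regular} and Fact~\ref{fact:transfer}, $\E(z^{d_n})\to h(z)/h(1)$ for $z$ close to $1$. This limit tends to $1$ as $z\uparrow 1$, which implies tightness.
\end{proof}

\subsection{The limit law}
The moments of $Z$ grow more slowly than $k!$, so they determine its law. Combining~\eqref{eq:disp} with Lemmas~\ref{lem:g} and~\ref{lem:d}, we obtain the answer to (i).

\begin{thm}\label{thm:law}
The rescaled displacement $n^{-3/4}\big(i_n-\pi_n(i_n)\big)$ converges in law to $CZ$.
\end{thm}

\begin{cor}\label{cor:inv}
The permutations $\pi_n$ converge in probability to the diagonal permuton. In probability, $\max_i\,(i-\pi_n(i))=n^{3/4+o(1)}$. The expected number of inversions of $\pi_n$ is asymptotic to
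\[
C\,\frac{\Gamma(7/4)}{\Gamma(3/2)}\,n^{7/4}\approx0.417\,n^{7/4}.
\]
\end{cor}
\begin{proof}
The first claim and the lower bound in the second follow from Theorem~\ref{thm:law}. For the upper bound, the probability that some entry has $g>n^{3/4+\delta}$ is $O(n^{1-k\delta})$ for every $k$, by Lemma~\ref{lem:g}. Finally, the expected number of inversions is $n\,\E(g_n)$.
\end{proof}

\begin{remark}
The exponent $3/4$ and the law of $Z$, up to scale, were found by Chapuy~\cite{Ch} for the height of a random point in a random Tamari interval. He also adds a catalytic variable in order to follow a marked point, and then computes moments. The statistic studied here is not a depth in the decomposition, since a step adds $0$, $1$ or $2$ to $g$, depending on the position of the marked block. The factors $s$ and $s^2$ in~\eqref{eq:P} account for this exactly.
\end{remark}

\section{Counting fixed points}\label{sec:fix}

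\subsection{Fixed points as a constant term}
Let $\Fix(t)$ be the series whose $n$th coefficient is the total number of fixed points in the two-stack sortable permutations of size $n$. Throughout this section we set
\[
\tau=\rho e^{i\theta},\qquad \sigma=1-e^{i\theta},\qquad s=t/\tau ,
\]
and $\langle\cdot\rangle$ denotes the average over $\theta\in[-\pi,\pi]$. A marked entry now has weight $t^{|\pi|+g-d}\tau^{d-g}$ in $H$. By~\eqref{eq:disp},
\begin{equation}\label{eq:CT}
\Fix(t)=\langle H\rangle\qquad\text{for }|t|\le\rho .
\end{equation}

\begin{lemma}\label{lem:Dfinite}
The series $\Fix(t)$ is D-finite, and it is analytic at every point of $|t|\le\rho$ other than $\rho$.
\end{lemma}
\begin{proof}
It is the diagonal of the algebraic power series $H(tz,z,t)$ in $t$ and $z$, so it is D-finite by Lipshitz's theorem~\cite{Li}. Analyticity follows from~\eqref{eq:CT}, Lemma~\ref{lem:regular} and compactness.
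\end{proof}

\subsection{Expanding the integrand}
Let $\Lambda=|\sigma|+|a|^{3/2}$.

\begin{lemma}\label{lem:expand}
Let $c_3=\frac{99}{64}\,3^{3/4}$. There are constants $c_1$, $c_2$ and $c>0$ such that the function $\mathcal E$ defined by
\[
H=\tfrac34+c_1v+c_2\sigma^{3/4}+c_3\sigma^{1/4}v+\mathcal E
\]
has the following properties, uniformly in $\theta$.
\begin{itemize}
\item[(a)] For $0\le t\le\rho$, we have $v=O(\Lambda^{2/3})$ and $\mathcal E=O(\Lambda)$.
\item[(b)] For fixed $\theta\ne0$, the functions $v$ and $\mathcal E$ extend analytically in $a$ to the disc $|a|\le c|\sigma|^{2/3}$. They satisfy the same bounds there, and their derivatives vanish at $a=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume that $\Lambda$ is small. We have $\lambda=O(\Lambda)$, so Lemma~\ref{lem:apriori} gives the bound on $v$. Let $\hat a=(2b/3)\sigma^{1/2}+O(\sigma)$ be the value of the parameter $a$ at $\tau$. For every $z$,
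\[
\psi(z,\hat a)=-\tfrac12\hat a^{3/2}+\tfrac34\hat a^{1/2}z+O(|z|^{3/2}).
\]
This is Taylor's formula when $|z|\le|\hat a|/2$, and otherwise all terms are $O(|z|^{3/2})$. Since $\gamma(2b/3)^{1/2}=3^{3/4}$, there is a constant $c'$ such that, for $z=O(\Lambda^{2/3})$,
\begin{equation}\label{eq:Theta}
F(\tfrac19-z;\tau)=\tfrac13-\tfrac32z+\Theta(z)+O(\Lambda),\qquad\Theta(z)=c'\sigma^{3/4}+\tfrac34\,3^{3/4}\sigma^{1/4}z .
\end{equation}
Write $\Theta=\Theta(v)$, which is $O(\Lambda^{3/4})$. Observe that $\Theta(z)=\Theta+O(\Lambda)$ whenever $z-v=O(\Lambda^{3/4})$. Up to $O(\Lambda)$, the quantities $t$, $s$, $f(1)$ and $\hat f(1)$ are equal to their critical values, and
\[
f(x)=f(y)=\tfrac13-\tfrac32v,\qquad \hat f(x)=\tfrac13-\tfrac32v+\Theta .
\]

Next let $Q=1/9-z$, so that $z\to0$ as $\Lambda\to0$. By~\eqref{eq:local}, the equation $Q=F(Q;\tau)f(y)$ gives $z=v+O(|z|^{3/2}+\Lambda^{3/4})$. Hence $z=O(\Lambda^{2/3})$ and $z-v=O(\Lambda^{3/4})$. Inserting~\eqref{eq:Theta} into the same equation, we get, up to $O(\Lambda)$,
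\[
Q=\tfrac19-v+\tfrac23\Theta,\qquad\hat f(\xi)=\tfrac13-\tfrac32v+2\Theta .
\]

Formula~\eqref{eq:H} is a rational function of all these quantities, regular at the critical point. Since $v^2$, $v\Theta$ and $\Theta^2$ are $O(\Lambda)$, we may linearise it. Up to constant multiples of $v$ and $O(\Lambda)$, we find
\[
\hat D(x)=2+9\Theta,\qquad I=2\rho\,(1+2\Theta),\qquad ty\big(\tD(y)-D(y)\big)=\tfrac16\cdot\tfrac92\,\Theta .
\]
Thus $H=\frac34\big(1+\frac{11}4\Theta\big)+c_1v+O(\Lambda)$, which proves (a).

(b) For $\theta$ bounded away from $0$, the extension and the bounds follow from Lemma~\ref{lem:regular} and compactness. For small $\theta$, let $\omega=(\kappa(1-e^{-i\theta}))^{1/3}$, so that $|\arg\omega|\le\pi/6$. In~\eqref{eq:scaled} we then have $w=1+O(\omega)$, analytically in $(\alpha,\omega)$. The implicit function theorem gives a unique solution $V(\alpha,\omega)$ near $1$, analytic near $(0,0)$. For $\omega=0$ the squared equation is $V^3-\frac34\alpha^2V+\frac14\alpha^3=1$, whence
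\begin{equation}\label{eq:V}
V(\alpha,0)=1+\alpha^2/4+O(\alpha^3).
\end{equation}
For real $a\ge0$ with $a/|\omega|^2$ small, Lemma~\ref{lem:apriori} shows that $v^{3/2}/\omega^3$ is close to $1$. As $\re v\ge0$, the ratio $v/\omega^2$ is close to $1$ as well, and the branches of the square roots agree. So $\omega^2V(a/\omega^2,\omega)$ extends $v$ to the required disc, where it is $O(|\sigma|^{2/3})$. This also extends $f(x)$ and $f(y)$.

Since $|\sigma|^{2/3}=o(|\hat a|)$, the function $F(1/9-z;\tau)$ is analytic for $z=O(|\sigma|^{2/3})$, with derivative close to $-3/2$. This extends $\hat f(x)$. It also extends $Q$, as the fixed point of a contraction on a disc of radius $O(|\sigma|^{2/3})$ around $1/9$. The computation in (a) then applies unchanged.

Finally, for fixed $\tau$, the equations defining $P$, $Q$ and $H$ depend on $a$ only through $t$, $f(1)$ and $F(\,\cdot\,;t)$. By Property (S), all derivatives vanish at $a=0$.
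\end{proof}

\subsection{The singular term}

\begin{lemma}\label{lem:sing}
There are constants $A_0$ and $A_1$ such that, as $t\uparrow\rho$,
\[
\Fix(t)=A_0+A_1\eps+\frac{c_3\,b\,\mu^{-5/4}\,\Gamma(-23/8)}{4\,\Gamma(3/4)\,\Gamma(-5/8)}\,\eps^{23/16}+o(\eps^{23/16}).
\]
\end{lemma}
\begin{proof}
Call a function \emph{negligible} if it is an affine function of $\eps$ up to $o(\eps^{23/16})$. We average the terms in Lemma~\ref{lem:expand} one at a time. The average $\langle\sigma^{3/4}\rangle$ is a constant. By~\eqref{eq:P2}, $\langle P\rangle=P(t,0)=f(1)^2/(1+f(1))$, which is affine in $\eps$ up to $O(\eps^{3/2})$ by (S). So $\langle v\rangle$ is negligible.

For $\varphi=v$ or $\varphi=\mathcal E$, and fixed $\theta\neq 0$, Lemma~\ref{lem:expand}(b) allows us to write
\[
\varphi=\varphi^{[0]}(\theta)+\varphi^{[1]}(\theta)\,\eps+\varphi^\flat,\qquad\text{with }\varphi^\flat=O(\eps^{3/2}).
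\]
Cauchy's estimates on the disc $|a|\le c|\sigma|^{2/3}$ give $v^{[1]}=O(|\theta|^{-2/3})$ and $\mathcal E^{[1]}=O(|\theta|^{-1/3})$, both of which are integrable. When $|\theta|$ exceeds a large constant times $\eps^{3/4}$, they also give
\begin{equation}\label{eq:far}
v^\flat=O(\eps^{3/2}|\theta|^{-4/3}),\qquad\mathcal E^\flat=O(\eps^{3/2}|\theta|^{-1}).
\end{equation}
For the other values of $\theta$, Lemma~\ref{lem:expand}(a) gives
\begin{equation}\label{eq:near}
v^\flat=O(\eps|\theta|^{-2/3}),\qquad\mathcal E^\flat=O(\eps|\theta|^{-1/3}).
\end{equation}
Hence $\langle\mathcal E^\flat\rangle=O(\eps^{3/2}\log(1/\eps))$, and $\langle\mathcal E\rangle$ is negligible. It remains to estimate $c_3\langle\sigma^{1/4}v^\flat\rangle$.

Fix a nonzero imaginary number $w$, and let $\eps\to0$ with $i\mu\theta=\eps^{3/4}w$. Then $\lambda\sim i\theta$ and $\sigma\sim-i\theta$. By Lemma~\ref{lem:apriori}, every limit point of $v/(b\sqrt\eps)-1/3$ has nonnegative real part and solves $\zeta\sqrt{1+\zeta}=w$. The limits of $v^{[0]}$ and $v^{[1]}\eps$ are read from~\eqref{eq:V}. Altogether,
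\[
\frac{v^\flat}{b\sqrt\eps}\longrightarrow Y(w):=\zeta(w)+\tfrac13-w^{2/3}-\tfrac19w^{-2/3}.
\]
The bounds~\eqref{eq:far} and~\eqref{eq:near} justify dominated convergence, because $1/4-4/3<-1$. Thus
\[
\langle\sigma^{1/4}v^\flat\rangle=\Big(\frac{b\,\mu^{-5/4}}{2\pi i}\int_{-i\infty}^{i\infty}(-w)^{1/4}\,Y(w)\,dw+o(1)\Big)\eps^{23/16}.
\]

The function $Y$ is analytic in the right half-plane, and it is $O(|w|^{-4/3})$ at infinity by~\eqref{eq:V}. We may therefore fold the contour onto the positive real axis:
\[
\frac1{2\pi i}\int_{-i\infty}^{i\infty}(-w)^{1/4}Y(w)\,dw=-\frac{\sin(\pi/4)}\pi\int_0^\infty w^{1/4}\,Y(w)\,dw .
\]
For $-1<\re z<-2/3$, integration by parts gives the Mellin transform
\[
\int_0^\infty w^{z-1}\zeta(w)\,dw=-\frac1z\int_0^\infty\zeta^z(1+\zeta)^{z/2}\,d\zeta=-\frac{\Gamma(z)\,\Gamma(-1-3z/2)}{\Gamma(-z/2)} .
\]
Now $Y$ is obtained from $\zeta$ by removing the first three terms of its expansion at infinity. So the Mellin transform of $Y$ is the same meromorphic function, on the strip $2/3<\re z<4/3$ (see~\cite{FGD}). We take $z=5/4$ and use $\Gamma(5/4)\sin(\pi/4)/\pi=1/(4\Gamma(3/4))$.
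\end{proof}

\subsection{The expected number of fixed points}
We can now answer (ii).

\begin{thm}\label{thm:fix}
The expected number of fixed points of $\pi_n$ is asymptotic to $K\,n^{1/16}$, where
\[
K=\frac{3\sqrt3}{16}\,C^{-1/4}\,\frac{\Gamma(1/16)}{\Gamma(3/8)\,\Gamma(3/4)}\approx2.17 .
\]
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:Dfinite} and~\ref{lem:sing}, Fact~\ref{fact:transfer} applies to $\Fix(t)$ with $\beta=23/16$. We have $\mu^{-5/4}=2^{15/8}C^{-5/4}$, and the duplication formula gives
\[
\frac{\Gamma(-23/8)}{\Gamma(-23/16)\,\Gamma(-5/8)}=\frac{2^{-31/8}}{\sqrt\pi}\cdot\frac23\cdot\frac{\Gamma(1/16)}{\Gamma(3/8)} .
\]
Hence
\[
[t^n]\Fix(t)\sim\frac{b}{6\sqrt\pi}\cdot\frac{c_3\,C^{-5/4}\,\Gamma(1/16)}{4\,\Gamma(3/4)\,\Gamma(3/8)}\,\rho^{-n}n^{-39/16}.
\]
By~\eqref{eq:total}, the number~\eqref{eq:West} is equivalent to $\frac{b}{6\sqrt\pi}\rho^{-n-1}n^{-5/2}$. It remains to divide, and to note that $c_3\rho/4=\frac{3\sqrt3}{16}\,C$.
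\end{proof}

\begin{remark}
The exponent has a simple heuristic reading, which is not used in the proof. The term $\sigma^{1/4}v$ suggests that a typical entry has $d=h$ with probability of order $h^{-5/4}$. A fixed point requires $d=g$, and $g$ is of order $n^{3/4}$. This predicts about $n\cdot(n^{3/4})^{-5/4}=n^{1/16}$ fixed points. It also explains the factor $\Gamma(1/16)/\Gamma(3/8)$, which is $\E(Z^{-5/4})$. For one pass, the same count gives $n\cdot(n^{1/2})^{-3/2}=n^{1/4}$, in agreement with~\cite{HRS2,MP}. In that case Hoffman, Rizzolo and Slivken~\cite{HRS2} also obtain a limit law. Theorem~\ref{thm:fix} concerns only the mean, and we leave the limit law open for two passes.
\end{remark}

\end{document}
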